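\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,url}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\d{\,{\rm d}}
\def\one{{\mathbf 1}}
\def\le{\leqslant}
\def\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{hypothesis}{Hypothesis Z}
\numberwithin{equation}{section}

\begin{document}

\title[Hecke eigenforms with prescribed signs]
{The number of Hecke eigenforms with prescribed signs at small primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ run over the primitive cusp forms of even weight $k$ and squarefree
level $N$. We show that every pattern of signs of the Hecke eigenvalues
$\lambda_f(p)$ at the primes $p\le c\log(kN)$ occurs with essentially the
frequency predicted by independence. Kowalski, Lau, Soundararajan and Wu
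obtained such a lower bound for primes up to about the square root of this
range. We also find forms whose first negative eigenvalue lies beyond
$(\pi^2/8+o(1))\log(kN)$.
\end{abstract}
\maketitle

\section{Introduction}

Let $k\ge2$ be an even integer, let $N\ge1$ be squarefree, and put $X:=kN$.
Denote by $H_k^*(N)$ the set of primitive holomorphic cusp forms of weight $k$
for $\Gamma_0(N)$. The normalized Hecke eigenvalues $\lambda_f(n)$ of
$f\in H_k^*(N)$ are real and multiplicative. By Deligne's theorem, for each
prime $p\nmid N$ there is an angle $\theta_f(p)\in[0,\pi]$ such that
\begin{equation}\label{Hecke}
\lambda_f(p^j)=U_j(\theta_f(p)),
\qquad
U_j(\theta):=\frac{\sin((j+1)\theta)}{\sin\theta}
\qquad(j\ge0).
\end{equation}
Serre \cite{Serre} and Conrey, Duke \& Farmer \cite{CDF} found the distribution
of these angles when $p$ is fixed and $f$ varies. It is given by the measure
\begin{equation}\label{mup}
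\d\mu_p:=\frac{1+1/p}{(1-1/p)^2+(4/p)\sin^2\theta}\d\mu_\infty,
\qquad
\d\mu_\infty:=\frac2\pi\sin^2\theta\d\theta,
\end{equation}
and the angles at finitely many fixed primes become independent as
$X\to\infty$. As $\mu_p$ is symmetric about $\pi/2$, the signs of the
corresponding eigenvalues behave like tosses of a fair coin.

The question arises of how many primes can be taken at once. For $z\ge2$ we write
\begin{equation}\label{defPru}
\mathcal P:=\{p\le z:\ p\nmid N\},
\qquad
r:=|\mathcal P|,
\qquad
u:=\frac{\log X}{z},
\end{equation}
and for a sequence of signs $\varepsilon=(\varepsilon_p)$ we define
\begin{equation}\label{defD}
\mathscr D(z,\varepsilon):=
\frac{|\{f\in H_k^*(N):\ \varepsilon_p\lambda_f(p)>0\ \text{for all}\ p\in\mathcal P\}|}{|H_k^*(N)|}\cdot
\end{equation}
Kowalski, Lau, Soundararajan \& Wu \cite{KLSW} proved that for each
$\delta\in(0,\frac12)$ and all large $X$,
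\begin{equation}\label{KLSW}
\mathscr D(z,\varepsilon)\ge(\tfrac12-\delta)^{\pi(z)}
\quad\text{for}\quad
z=c(\delta)\sqrt{\log X\log\log X}.
\end{equation}
They expected this inequality to persist for $z$ of the order of $\log X$,
where it would complement their large sieve bound
$\mathscr D(z,\varepsilon)\ll\exp(-c\log X/\log\log X)$.

A closely related quantity is the least integer $n_f$ coprime to $N$ with
$\lambda_f(n_f)<0$, the analogue of the least quadratic non-residue.
Matom\"aki \cite{Matomaki} showed that $n_f\ll(k^2N)^{3/8}$. In the other
direction, Lamzouri \cite{Lamzouri} recently constructed many forms of level one
with $n_f\ge(\log k)^{1-o(1)}$. His method reaches the primes up to about
$\log X/\log\log X$, although the number of forms that it produces is smaller
than independence predicts.

Our first result establishes \eqref{KLSW} in a range of the expected order,
together with the matching upper bound. In a slightly shorter range it gives an
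asymptotic formula.

\begin{theorem}\label{thm1}
There is an absolute constant $C$ such that, uniformly for even $k\ge2$,
squarefree $N$, $z\ge2$ and all sequences of signs $\varepsilon$, we have
\begin{align}
\mathscr D(z,\varepsilon)&=\Big\{\frac12+O\Big(\frac1{\sqrt u}\Big)\Big\}^{r}
&&(u\ge C),\label{thm1a}\\
\mathscr D(z,\varepsilon)&=\frac1{2^r}\Big\{1+O\Big(\frac1u\Big)\Big\}
&&(u\ge C\log z).\label{thm1b}
\end{align}
In particular the inequality in \eqref{KLSW} holds for $z\le c\,\delta^2\log X$,
and $\mathscr D(z,\varepsilon)\sim2^{-r}$ as $X\to\infty$ for
$z\le c\log X/\log\log X$, where $c>0$ is absolute.
\end{theorem}

If less is asked about the frequency, the range can be made explicit and the
signs can be prescribed at all integers.

\begin{theorem}\label{thm2}
Let $0<\kappa<\pi^2/8$ and $X\ge X_0(\kappa)$. For every completely
multiplicative function $\varepsilon(n)$ with values $\pm1$, at least
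$$
|H_k^*(N)|\exp\Big(-C\frac{\log X}{\log\log X}\Big)
$$
forms $f\in H_k^*(N)$ satisfy $\varepsilon(n)\lambda_f(n)>0$ for all
$n\le\kappa\log X$ coprime to $N$. Here $C$ is an absolute constant.
\end{theorem}

\begin{corollary}\label{cor1}
As $kN\to\infty$ with $N$ squarefree, we have
\begin{equation}\label{cor1a}
\max_{f\in H_k^*(N)}n_f\ge\Big\{\frac{\pi^2}{8}+o(1)\Big\}\log(kN).
\end{equation}
Moreover, if $z\to\infty$ and $z=o(\log k)$, then
\begin{equation}\label{cor1b}
\frac{|\{f\in H_k^*(1):\ n_f>z\}|}{|H_k^*(1)|}
=\exp\Big(-\{\log2+o(1)\}\frac{z}{\log z}\Big).
\end{equation}
\end{corollary}

The bound \eqref{cor1a} is the counterpart of the theorem of Fridlender and
Sali\'e (see \cite{Salie}) on the least quadratic non-residue. For that problem,
Montgomery \cite[Chapter 13]{Montgomery} gained a further iterated logarithm
under the Generalized Riemann Hypothesis. His argument can be combined with
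ours if the level is allowed a square factor, and it needs only the following.

\begin{hypothesis}
{\it There is a constant $\sigma_0\in[\frac12,1)$ such that no Dirichlet
$L$-function vanishes in the half-plane $\Re s>\sigma_0$.}
\end{hypothesis}

\begin{corollary}\label{cor2}
Assume Hypothesis Z and fix an even $k\ge2$. There are infinitely many primitive
forms $f$ of weight $k$ with trivial character, and of level $N_f=q\ell^2$ with
$q,\ell$ distinct primes, such that
$$
n_f\gg\log N_f\log\log N_f.
$$
\end{corollary}

\begin{remark}
(i) Hypothesis Z, with $\sigma_0=7/8$, is the main theorem of the recent
preprint \cite{OpenAI}. It is used only in Corollary \ref{cor2}.

(ii) The exponent of $\log X$ in Theorems \ref{thm1} and \ref{thm2} is best
possible. If all patterns occur then $2^r\le|H_k^*(N)|\ll X$, and so
$z\ll\log X\log\log X$. For squarefree levels we do not decide whether this last
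factor $\log\log X$ can be attained.

(iii) The order $\log X$ is the limit of what the moments in Lemma \ref{trace}
below can give. Take $N=1$ and multiply $\prod_{p\le z}\mu_p$ by the density
$1-\prod_{p\le z}\varepsilon_p\,{\rm sgn}(\cos\theta_p)$. The resulting
probability measure gives no mass to the pattern $\varepsilon$. Yet the mean of
$\prod_pU_{j_p}(\theta_p)$ is unchanged whenever
$\prod_pp^{j_p}<\prod_{p\le z}p$. Thus the moments of index at most $X^2$ cannot
yield Theorem \ref{thm2} with any $\kappa>2$.
\end{remark}

The forms counted in \eqref{defD} are those whose angles lie in a box of
dimension $r$, and the trace formula evaluates polynomials in the $\lambda_f(p)$
of total degree up to about $\log X/\log z$. The usual majorants and minorants
of a box (see \cite{BMV}) have the same degree in every variable. A useful
minorant of this kind needs degree about $r$ in each of them, hence total degree
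about $r^2$, and this accounts for the square root in \eqref{KLSW}. Discrepancy
bounds such as that of Lau \& Wang \cite{LauWang} have an additive error, which
soon exceeds $2^{-r}$. We shall instead sieve over the scales of approximation,
so that in each term only a few variables have large degree. This reduces the
total degree to $O(r)$ for \eqref{thm1a} with a fixed accuracy, and to
$O(r\log r)$ for \eqref{thm1b}. The construction (Theorem \ref{thm3} below)
makes no reference to modular forms.

\section{One-sided approximation of products}

By a \emph{polynomial} on $[0,\pi]^r$ we mean a real polynomial in
$\cos\theta_1,\dots,\cos\theta_r$, and its \emph{degree} is the total degree.
In one variable these are the even real trigonometric polynomials.

Let $r,J\ge1$. For $1\le i\le r$, let $\rho_i$ be a probability measure on
$[0,\pi]$ and let $h_i\ge0$ be a Borel function with $m_i:=\int h_i\d\rho_i>0$.
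Suppose that we have constants $A_i$, polynomials $P_{i,j}$ of degree $<2^j$
$(0\le j\le J)$ and polynomials $w_i$ of degree $<2^J$ such that
\begin{equation}\label{cond1}
A_i\ge P_{i,0}\ge P_{i,1}\ge\cdots\ge P_{i,J}\ge h_i,
\qquad
P_{i,J}-h_i\le w_i\le A_i
\end{equation}
on $[0,\pi]$. Note that $P_{i,0}$ is constant. Let $Y_1,\dots,Y_J$ satisfy
\begin{equation}\label{cond2}
\sum_{i\le r}\frac1{m_i}\int(P_{i,j-1}-P_{i,j})\d\rho_i\le Y_j,
\qquad
\sum_{i\le r}\frac1{m_i}\int w_i\d\rho_i\le Y_J,
\end{equation}
and put
$$
\rho:=\prod_{i\le r}\rho_i,
\qquad
M:=\prod_{i\le r}m_i,
\qquad
\mathcal E:=2\sum_{j\le J}4^{j-J}Y_j.
$$

\begin{theorem}\label{thm3}
Under \eqref{cond1} and \eqref{cond2}, there are polynomials $F^\pm$ on
$[0,\pi]^r$ such that $F^-\le\prod_{i\le r}h_i(\theta_i)\le F^+$ and
\begin{align}
\deg F^\pm&\le9\cdot2^J+5\sum_{j\le J}2^jY_j,\label{degF}\\
\int(F^+-F^-)\d\rho&\le\mathcal E\,{\rm e}^{\mathcal E}M,\label{intF}\\
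\|F^\pm\|_\infty&\le(J+r+1)\prod_{i\le r}(2A_i).\label{supF}
\end{align}
\end{theorem}

We first give two lemmas that supply chains as in \eqref{cond1}. The first is a
variant of the Beurling--Selberg construction (see \cite{Vaaler}), in which
extremality is given up in exchange for monotonicity.

\begin{lemma}\label{sharp}
Let $I\subset[0,\pi]$ be an interval. There are polynomials $P_j,w_j$ of degree
$<2^j$ $(j\ge0)$, bounded by an absolute constant, such that
$P_j\ge P_{j+1}\ge\one_I$, $P_j-\one_I\le w_j$ and
$\int_0^\pi w_j\d\theta\ll2^{-j}$.
\end{lemma}

\begin{proof}
Take a non-zero Schwartz function $K\ge0$ whose Fourier transform
$\int K(x){\rm e}^{-{\rm i}\xi x}\d x$ is supported in $(-1,1)$. After
translating it and multiplying it by a constant, we may assume that
$\int xK(x)\d x=1$. The function
$$
L(x):=\int_x^\infty tK(t)\d t
$$
increases from the limit $1$ on $(-\infty,0]$ and decreases to the limit $0$ on
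$[0,\infty)$. Hence $V:=L-\one_{(-\infty,0]}$ is non-negative, decays rapidly and
satisfies $V(2x)\le V(x)$ for all $x$. If $[\alpha,\beta]$ is the closure of $I$,
put
\begin{align*}
g_j(x)&:=L(2^j(x-\beta))+L(2^j(\alpha-x))-1\\
&\phantom{:}=\one_{[\alpha,\beta]}(x)+V(2^j(x-\beta))+V(2^j(\alpha-x)).
\end{align*}
This is a Schwartz function. Its Fourier transform is supported in $(-2^j,2^j)$,
because that of $g_j'$ is. By Poisson summation,
$$
P_j(\theta):=\sum_{n\in\Z}\{g_j(2\pi n+\theta)+g_j(2\pi n-\theta)\}
$$
is a polynomial of degree $<2^j$. We have $P_j\ge P_{j+1}\ge\one_I$ and
$$
\int_0^\pi P_j\d\theta=\int_\R g_j\d x=\beta-\alpha+O(2^{-j}).
$$
In particular the constant $P_0$ is $O(1)$. Finally $[0,\pi]\setminus I$ consists
of at most two intervals. Let $P_j^*,P_j^{**}$ be their majorants, taken to be
zero for an empty interval. Then $w_j:=P_j+P_j^*+P_j^{**}-1$ has the required
properties.
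\end{proof}

\begin{lemma}\label{smooth}
Let $h$ be an even $2\pi$-periodic function of class $\mathscr C^2$ with
$0\le h\le1$ and $|h''|\le K$, where $K\ge1$. There are polynomials $P_j$ of
degree $<2^j$ and constants $w_j\ll K4^{-j}$ $(j\ge0)$ such that
$P_j\ge P_{j+1}\ge h$ and $P_j-h\le w_j$.
\end{lemma}

\begin{proof}
Jackson's theorem \cite[Chapter III, \S13]{Zygmund} states that a periodic
function $h$ of class $\mathscr C^s$ is within
$O_s(\|h^{(s)}\|_\infty n^{-s})$ of a trigonometric polynomial of degree $<n$.
Taking even parts, we find polynomials $Q_j$ of degree $<2^j$ with
$|h-Q_j|\le cK4^{-j}$. Put $P_j:=Q_j+2cK4^{-j}$ and $w_j:=3cK4^{-j}$. Then
$cK4^{-j}\le P_j-h\le w_j$, and monotonicity follows since $w_{j+1}<cK4^{-j}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
We use the inequalities of the Brun--Hooley sieve \cite{Hooley,FH}, with the
scales $j$ in the role of the blocks of primes.

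Put $v_{i,0}:=P_{i,J}$ and $v_{i,j}:=P_{i,j-1}-P_{i,j}$ for $1\le j\le J$. These
functions are non-negative, and their sum over $0\le j\le J$ is the constant
$P_{i,0}$. For a real function $\Phi$ of $\ell\in\{0,1,\dots,J\}^r$, define
$$
[\Phi]:=\sum_\ell\Phi(\ell)\prod_{i\le r}v_{i,\ell_i}(\theta_i).
$$
The map $\Phi\mapsto[\Phi]$ is linear and preserves inequalities. For
$1\le j\le J$, let $n_j=n_j(\ell)$ be the number of $i$ with $\ell_i=j$. For
integers $s_j\ge0$ we have
\begin{equation}\label{bracket}
\bigg[\prod_{j\le J}\binom{n_j}{s_j}\bigg]
=\sum_{S_1,\dots,S_J}\ \prod_{j\le J}\prod_{i\in S_j}v_{i,j}(\theta_i)
\prod_{i\notin S_1\cup\dots\cup S_J}P_{i,0},
\end{equation}
where the $S_j$ are disjoint subsets of $\{1,\dots,r\}$ with $|S_j|=s_j$. This
polynomial has degree at most $\sum_j2^js_j$.

Let $b_j$ be the least even integer $\ge5Y_j+2(J-j)$, and write
$$
e_j:=\one_{n_j=0},
\qquad
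B_j:=\sum_{0\le s\le b_j}(-1)^s\binom{n_j}{s},
\qquad
T_j:=\binom{n_j}{b_j+1}.
$$
Since $B_j=\binom{n_j-1}{b_j}$ for $n_j\ge1$, we have $e_j\le B_j\le e_j+T_j$.
Consequently
$$
\prod_jB_j-\sum_jT_j\prod_{j'\ne j}B_{j'}\le\prod_je_j\le\prod_jB_j.
$$
Let $G^-$ and $G^+$ be the brackets of the two outer expressions. The bracket of
the middle one is $\prod_iP_{i,J}$, so that $G^-\le\prod_iP_{i,J}\le G^+$. Let
$G_i^+$ be the majorant formed with the same $b_j$ when the $i$th variable is
omitted. By \eqref{cond1},
$$
0\le\prod_iP_{i,J}-\prod_ih_i\le\sum_iw_i\prod_{i'\ne i}P_{i',J}\le\sum_iw_iG_i^+.
$$
Therefore
$$
F^+:=G^+,
\qquad
F^-:=G^--\sum_iw_iG_i^+
$$
are a majorant and a minorant of $\prod_ih_i$. By \eqref{bracket}, their degrees
do not exceed
$$
2^J+\sum_{j\le J}2^jb_j\le2^J+\sum_{j\le J}2^j\{5Y_j+2(J-j)+2\},
$$
which gives \eqref{degF}. The bound \eqref{supF} follows from
$B_j,T_j\le2^{n_j}$, $\sum_jn_j\le r$ and $[1]=\prod_iP_{i,0}$.

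It remains to prove \eqref{intF}. Put $q_{i,j}:=\int v_{i,j}\d\rho_i$. From
$m_i\le q_{i,0}\le m_i+\int w_i\d\rho_i$ and \eqref{cond2} we get
$$
\prod_iq_{i,0}\le M{\rm e}^{Y_J},
\qquad
\sum_i\frac{q_{i,j}}{q_{i,0}}\le Y_j.
$$
Let $\mathcal A\subset\{1,\dots,J\}$. Summing over disjoint sets $S_j$
$(j\in\mathcal A)$ of sizes $b_j+1$, with union $S$, we find
\begin{equation}\label{setA}
\begin{aligned}
\int\bigg[\prod_{j\in\mathcal A}T_j\prod_{j\notin\mathcal A}e_j\bigg]\d\rho
&=\sum_{(S_j)}\ \prod_{j\in\mathcal A}\prod_{i\in S_j}q_{i,j}
\prod_{i\notin S}\Big(q_{i,0}+\sum_{j\in\mathcal A}q_{i,j}\Big)\\
&\le M{\rm e}^{Y_J}\prod_{j\in\mathcal A}E_j,
\end{aligned}
\end{equation}
where $E_j:={\rm e}^{Y_j}Y_j^{b_j+1}/(b_j+1)!$. The inequality
$Y^b/b!\le2^{-b}{\rm e}^{2Y}$ and our choice of $b_j$ show that
$$
E_j\le Y_j2^{-b_j}{\rm e}^{3Y_j}\le4^{j-J}Y_j.
$$
Thus $E:=\sum_jE_j$ satisfies $E+Y_J\le\mathcal E$. We now bound each $B_j$ by
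$e_j+T_j$, expand the products and apply \eqref{setA}. This yields
$$
\int(G^+-G^-)\d\rho\le M{\rm e}^{Y_J}E\,{\rm e}^{E},
\qquad
\int G_i^+\d\rho\le\frac{M}{m_i}\,{\rm e}^{Y_J+E}.
$$
Since $G_i^+$ does not depend on $\theta_i$, it follows that
$$
\int(F^+-F^-)\d\rho\le M(E+Y_J)\,{\rm e}^{E+Y_J},
$$
and \eqref{intF} is proved. \hfill$\square$

\section{Trace formula for primitive forms}

Apart from \eqref{Hecke}, the only arithmetic input to Theorems \ref{thm1} and
\ref{thm2} is the following consequence of Proposition 2.13 and Corollary 2.14 of
Iwaniec, Luo \& Sarnak \cite{ILS}.

\begin{lemma}\label{trace}
Let $k\ge2$ be even, $N$ squarefree and $X=kN$ sufficiently large. For $(n,N)=1$
and any $\delta>0$,
$$
\frac1{|H_k^*(N)|}\sum_{f\in H_k^*(N)}\lambda_f(n)
=\frac{\one_{n=\square}}{\sqrt n}+O_\delta\big((nX)^\delta n^{1/6}X^{-1/3}\big).
$$
\end{lemma}

The main term is equal to $\prod_{p^j\|n}\int U_j\d\mu_p$ (see \cite{Serre}).
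From now on we assume that $2\le z\le2\log X$, and write
$\mu:=\prod_{p\in\mathcal P}\mu_p$ and
$\theta_f:=(\theta_f(p))_{p\in\mathcal P}$. We may suppose that $r\ge1$, our
assertions being trivial otherwise. Since $r\ll\log X/\log\log X$, we have
\begin{equation}\label{small}
(B\log X/r)^r\le X^{o(1)}
\qquad(X\to\infty)
\end{equation}
for every fixed $B>0$.

\begin{lemma}\label{transfer}
Let $0<\eta\le1$, and let $F$ be a polynomial on $[0,\pi]^{\mathcal P}$ of degree
$D$, where $z^D\le X^{2-\eta}$. Then
$$
\frac1{|H_k^*(N)|}\sum_{f\in H_k^*(N)}F(\theta_f)
=\int F\d\mu+O_\eta\big(\|F\|_\infty X^{-\eta/7}\big).
$$
\end{lemma}

\begin{proof}
Expand $F$ in the products $\prod_pU_{j_p}(\theta_p)$ with $\sum_pj_p\le D$.
These are orthonormal for the product of the measures $\mu_\infty$, so each
coefficient has modulus at most $\|F\|_\infty$. As $D\le3\log X$, their number is
$\binom{D+r}{r}\le X^{o(1)}$ by \eqref{small}. At the point $\theta_f$, such a
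product is equal to $\lambda_f(n)$ with $n=\prod_pp^{j_p}\le X^{2-\eta}$. Now
apply Lemma \ref{trace}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Theorem \ref{thm1} will be read off from a result on general boxes, which we
also need for the corollaries.

\begin{theorem}\label{thm4}
Let $B\ge1$. For $p\in\mathcal P$, let $I_p\subset[0,\pi]$ be an interval of
measure $\alpha_p:=\mu_p(I_p)>0$, and suppose that
\begin{equation}\label{condR}
R:=\sum_{p\in\mathcal P}\alpha_p^{-3}\le\frac{Bz}{\log z}\cdot
\end{equation}
Let $\mathscr D$ be the proportion of $f\in H_k^*(N)$ such that
$\theta_f(p)\in I_p$ for all $p\in\mathcal P$. There is a constant $C=C(B)$ such
that
\begin{align}
\mathscr D&=\exp\Big\{O_B\Big(\frac r{\sqrt u}\Big)\Big\}\prod_{p\in\mathcal P}\alpha_p
&&(u\ge C),\label{thm4a}\\
\mathscr D&=\Big\{1+O_B\Big(\frac1u\Big)\Big\}\prod_{p\in\mathcal P}\alpha_p
&&(u\ge C\log z).\label{thm4b}
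\end{align}
\end{theorem}

\begin{proof}
Taking $C$ large ensures that $u$ and $X$ are large. Put
$$
D:=\frac{\log X}{\log z}=\frac{uz}{\log z},
$$
so that $D\ge u$ and $R\le BD/u$, and choose $J$ with $D/40<2^J\le D/20$. By
\eqref{mup}, each $\mu_p$ has density at most $1$ with respect to $\d\theta$.
We also have
\begin{equation}\label{mainlarge}
\prod_{p\in\mathcal P}(\alpha_p/2)\ge2^{-r}{\rm e}^{-R}\ge X^{-o(1)}.
\end{equation}
We shall apply Theorem \ref{thm3} with $\rho=\mu$, and then Lemma \ref{transfer}
with $\eta=1$.

To prove \eqref{thm4b}, take $h_p=\one_{I_p}$ and the polynomials of Lemma
\ref{sharp}. We may choose $A_p\ll1$ and $Y_j\ll R2^{-j}$. Then
$\mathcal E\ll R/D\le B/u$ and $\|F^\pm\|_\infty\le X^{o(1)}$. Moreover
$$
\deg F^\pm\le\frac{9D}{20}+O(R\log D)
\le\frac{9D}{20}+O\Big(BD\,\frac{\log u+\log z}{u}\Big)\le D
$$
if $u\ge C\log z$ and $C$ is large. The number $M=\prod_p\alpha_p$ lies between
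$\int F^-\d\mu$ and $\int F^+\d\mu$, and $\mathscr D$ lies between the averages
of $F^-(\theta_f)$ and $F^+(\theta_f)$. Hence \eqref{intF} and Lemma
\ref{transfer} give
$$
\mathscr D=M\{1+O_B(1/u)\}+O_B(X^{-1/8}).
$$
The last term is absorbed, by \eqref{mainlarge} and $u\le\log X$.

To prove \eqref{thm4a}, put $\delta:=C_1/\sqrt u$, where $C_1=C_1(B)$ will be
chosen large. We then take $C$ so large that $\delta\le\frac18$. Enlarge or
shrink the subset $I_p\cup(-I_p)$ of $\R/2\pi\Z$ by $\delta\alpha_p/2$, and smooth
its indicator function at the same scale. This gives even periodic functions
$h_p^\pm$ satisfying
$$
0\le h_p^-\le\one_{I_p}\le h_p^+\le1\quad\text{on }[0,\pi],
$$
$$
|(h_p^\pm)''|\ll(\delta\alpha_p)^{-2},
\qquad
\Big|\int h_p^\pm\d\mu_p-\alpha_p\Big|\le4\delta\alpha_p.
$$
Apply Lemma \ref{smooth} and Theorem \ref{thm3} to either family $(h_p^+)$ or
$(h_p^-)$. Now $A_p\ll(\delta\alpha_p)^{-2}$, and we may take
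$$
Y_j\ll4^{-j}R\delta^{-2}\le4^{-j}BD/C_1^2.
$$
By \eqref{degF}, the degrees are at most $9D/20+O(BD/C_1^2)\le D$ when $C_1$ is
large. Further
$$
\mathcal E\ll JD4^{-J}\ll\frac{\log D}{D}\ll\frac1{\sqrt u}\cdot
$$
Since $\sum_pA_p\ll D\ll\log X$, the inequality between the arithmetic and
geometric means, with \eqref{supF} and \eqref{small}, shows that
$\|F^\pm\|_\infty\le X^{o(1)}$. As before we deduce that
$$
\frac1{|H_k^*(N)|}\sum_{f\in H_k^*(N)}\prod_{p\in\mathcal P}h_p^\pm(\theta_f(p))
=\Big\{1+O_B\Big(\frac1{\sqrt u}\Big)\Big\}\prod_{p\in\mathcal P}\int h_p^\pm\d\mu_p.
$$
The two averages on the left enclose $\mathscr D$, and the product on the right
is ${\rm e}^{O(\delta r)}\prod_p\alpha_p$. This proves \eqref{thm4a}.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm1}.}
Take $I_p=[0,\pi/2)$ if $\varepsilon_p=1$ and $I_p=(\pi/2,\pi]$ if
$\varepsilon_p=-1$. Then $\alpha_p=\frac12$ and $R=8r$, so \eqref{condR} holds
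with an absolute $B$ by Chebyshev's estimate. The formulas \eqref{thm4a} and
\eqref{thm4b} become \eqref{thm1a} and \eqref{thm1b}. \hfill$\square$

\section{Proof of Theorem \ref{thm2} and of the corollaries}

Here we weight the forms by the square of a polynomial, as in Selberg's sieve and
Soundararajan's resonance method \cite{Sound}. The polynomial is a truncated
product, and the truncation is controlled by concentration of a sum of
independent variables, as in Maynard's work \cite{Maynard}. The constant
$\pi^2/8$ comes from the following lemma.

For a real function $\varphi$ on $[0,\pi]$ with
$\frac2\pi\int_0^\pi\varphi^2\d\theta=1$, put
$$
c_\varphi(j):=\frac2\pi\int_0^\pi\varphi(\theta)\sin((j+1)\theta)\d\theta.
$$
Then $\varphi(\theta)/\sin\theta=\sum_{j\ge0}c_\varphi(j)U_j(\theta)$ in
$L^2(\mu_\infty)$, and $\sum_jc_\varphi(j)^2=1$.

\begin{lemma}\label{testfunction}
For each $\delta>0$ there is a function $\varphi$ as above, smooth and compactly
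supported in $(0,\pi/2)$, such that $\sum_jj\,c_\varphi(j)^2\le8/\pi^2+\delta$.
\end{lemma}

\begin{proof}
Consider first $\varphi_0(\theta):=\sqrt2\sin(2\theta)\one_{[0,\pi/2]}(\theta)$.
Direct integration shows that $c_{\varphi_0}(n-1)^2$ is equal to $\frac12$ for
$n=2$, to $0$ for the other even $n$, and to $32\pi^{-2}(n^2-4)^{-2}$ for odd
$n$. Hence
$$
\sum_{n\ge1}n\,c_{\varphi_0}(n-1)^2
=1+\frac4{\pi^2}\sum_{\substack{n\ge1\\ n\ {\rm odd}}}
\Big(\frac1{(n-2)^2}-\frac1{(n+2)^2}\Big)=1+\frac8{\pi^2},
$$
that is, $\sum_jj\,c_{\varphi_0}(j)^2=8/\pi^2$. By Parseval's identity this
quadratic form is continuous on the Sobolev space $H_0^1(0,\pi/2)$. That space
contains $\varphi_0$, and the smooth compactly supported functions are dense in
it.
\end{proof}

For $p\le z$ we put
$$
\nu_p:=\Big\lfloor\frac{\log z}{\log p}\Big\rfloor,
\qquad
t_p:=\frac{\nu_p+1}2,
\qquad
\Omega_p:=\Big(0,\frac\pi{\nu_p+1}\Big).
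$$
Thus $t_p=1$ for $p>\sqrt z$, and $t_p\ll\log z$ in all cases. By \eqref{Hecke},
if $\theta_f(p)\in\Omega_p$ then $\lambda_f(p^j)>0$ for all $p^j\le z$. If
$\pi-\theta_f(p)\in\Omega_p$, the same is true of $(-1)^j\lambda_f(p^j)$.

\medskip
\noindent{\it Proof of Theorem \ref{thm2}.}
Let $z:=\kappa\log X$ and $Z:=z/\log z$. Fix $\delta\in(0,1)$ such that
$\kappa(8/\pi^2+2\delta)<1$, and take $\varphi$ from Lemma \ref{testfunction},
extended by zero. Write $\theta_p^*:=\theta_p$ if $\varepsilon(p)=1$ and
$\theta_p^*:=\pi-\theta_p$ otherwise. It suffices to count the forms for which
$\theta_f$ lies in the box
$$
\Omega:=\{\theta:\ \theta_p^*\in\Omega_p\ \text{for all}\ p\in\mathcal P\}.
$$

Let $\widetilde\mu$ be the product of $r$ copies of $\mu_\infty$, and let
$\|\cdot\|_2$ be the norm of $L^2(\widetilde\mu)$. Put
$$
\varphi_p(\theta_p):=\sqrt{t_p}\,\varphi(t_p\theta_p^*),
\qquad
G(\theta):=\prod_{p\in\mathcal P}\frac{\varphi_p(\theta_p)}{\sin\theta_p}\cdot
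$$
Then $\|G\|_2=1$ and $G$ is supported in $\Omega$. With
$D:=(8/\pi^2+2\delta)Z$, define the polynomial
$$
Q(\theta):=\sum_{\sum_pj_p\le D}\ \prod_{p\in\mathcal P}c_{\varphi_p}(j_p)U_{j_p}(\theta_p).
$$
Let $\xi_p$ be independent random variables taking the value $j$ with probability
$c_{\varphi_p}(j)^2$. Then $\|G-Q\|_2^2$ is the probability that
$\sum_p\xi_p>D$. The reflection $\theta\mapsto\pi-\theta$ does not affect these
laws, and Parseval's identity for $\varphi_p''$ gives
${\mathbb E}\,\xi_p^4\ll t_p^4$. Hence $\sum_p\xi_p$ has mean at most
$$
(8/\pi^2+\delta)r+O(\sqrt z\log z)\le D-\delta Z/2,
$$
and its fourth central moment is $\ll(\sum_pt_p^2)^2\ll Z^2$. By Markov's
inequality,
\begin{equation}\label{GQ}
\|G-Q\|_2^2\ll Z^{-2}.
\end{equation}

Next we detect the complement of $\Omega$. Fix a smooth function $\omega$ with
$0\le\omega\le1$, compactly supported in $(0,\pi/2)$ and equal to $1$ on the
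support of $\varphi$. By Jackson's theorem with four derivatives, for large $z$
there are polynomials $\tau_p$ of degree at most $\sqrt z$ such that
$|\tau_p(\theta_p)-1+\omega(t_p\theta_p^*)|\le1/z$. The polynomial
$W:=2\sum_p\tau_p(\theta_p)^2$ satisfies $W\ge1$ outside $\Omega$,
$W\le2r/z^2$ on the support of $G$, and $0\le W\le8r$ everywhere. By \eqref{GQ},
$$
\int Q^2W\d\widetilde\mu\le2\int G^2W\d\widetilde\mu+16r\|G-Q\|_2^2\ll\frac1Z\cdot
$$
From \eqref{mup} and Mertens' formula we have
$(\log z)^{-1}\ll{\rm d}\mu/{\rm d}\widetilde\mu\ll(\log z)^3$. As
$\|Q\|_2=1+o(1)$, the polynomial $F:=Q^2(1-W)$ therefore satisfies
\begin{equation}\label{Fpos}
F\le Q^2\one_\Omega,
\qquad
\int F\d\mu\gg\frac1{\log z}\cdot
\end{equation}
Its degree is at most $2D+2\sqrt z$, and $z^{2D+2\sqrt z}\le X^{2-\eta}$ for some
$\eta=\eta(\kappa)>0$, by the choice of $\delta$. The Cauchy--Schwarz inequality
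and $|U_j|\le j+1\le2^j$ give
$$
\|Q\|_\infty^2\le\sum_{\sum_pj_p\le D}\ \prod_p(j_p+1)^2\le2^{D+r}4^D\le{\rm e}^{O(Z)},
$$
with an absolute implied constant. In particular $\|F\|_\infty\le X^{o(1)}$. By
Lemma \ref{transfer} and \eqref{Fpos}, the proportion of forms with
$\theta_f\in\Omega$ is $\gg\|Q\|_\infty^{-2}/\log z\ge{\rm e}^{-O(Z)}$, as
required. \hfill$\square$

\medskip
\noindent{\it Proof of Corollary \ref{cor1}.}
The bound \eqref{cor1a} is the case $\varepsilon(n)=1$ of Theorem \ref{thm2}.

Let $N=1$. If $\pi/(\nu_p+1)<\theta<\pi$, then the least $j$ with
$(j+1)\theta>\pi$ satisfies $j\le\nu_p$ and $U_j(\theta)<0$. Also $U_1(\pi)<0$.
Thus $n_f>z$ if and only if $\theta_f(p)$ lies in the closure of $\Omega_p$ for
every $p\le z$. We have $\mu_p(\Omega_p)\gg\nu_p^{-3}$, and
$\mu_p(\Omega_p)=\frac12$ for $p>\sqrt z$. So \eqref{condR} holds with an absolute
$B$, and
$$
\prod_{p\le z}\mu_p(\Omega_p)=2^{-\pi(z)}{\rm e}^{O(\sqrt z)}.
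$$
Now \eqref{cor1b} follows from \eqref{thm4a} and the prime number theorem.
\hfill$\square$

\medskip
\noindent{\it Proof of Corollary \ref{cor2}.}
Let $z$ be large, put $y:=z^{3/5}$, and take a prime $q$ with
$\log q\sim z^{2/3}$. The intervals $\Omega_p$ are still defined in terms of $z$.
We have
$$
\sum_{p\le y}\mu_p(\Omega_p)^{-3}\ll\frac y{\log y}+\sqrt z(\log z)^9\ll\frac y{\log y}\cdot
$$
Theorem \ref{thm4}, with $y$ in place of $z$, gives $g\in H_k^*(q)$ such that
$\theta_g(p)\in\Omega_p$ for all $p\le y$. For $p\le z$ choose
$\varepsilon_p=\pm1$ with $\varepsilon_p\lambda_g(p)\ge0$. Then $\varepsilon_p=1$
for $p\le y$.

Under Hypothesis Z, the explicit formula shows that for any character $\chi$
modulo $m$,
$$
\sum_{x<\ell\le2x}\chi(\ell)\log\ell
=\one_{\chi=\chi_0}\,x+O\big(x^{\sigma_0}\log^2(mx)\big),
$$
where $\ell$ runs over primes. Expanding the product, we obtain
$$
\sum_{x<\ell\le2x}\log\ell\prod_{p\le z}\Big\{1+\varepsilon_p\Big(\frac p\ell\Big)\Big\}
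=x+O\big(2^{\pi(z)}x^{\sigma_0}(z+\log x)^2\big).
$$
This is positive when $\log x=z/((1-\sigma_0)\log z)$ and $z$ is large. So there
is a prime $\ell>q$ with $\log\ell\ll z/\log z$ and
$(\frac p\ell)=\varepsilon_p$ for all $p\le z$. The twist $f$ of $g$ by
$(\frac{\cdot}{\ell})$ is a primitive form of weight $k$, level $N_f=q\ell^2$ and
trivial character. It satisfies $\lambda_f(p^j)\ge0$ for all $p^j\le z$. Hence
$n_f>z\gg\log N_f\log\log N_f$. \hfill$\square$

\end{document}
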